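\documentclass[a4paper,10pt]{amsart}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb,amsthm,enumerate,hyperref}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dist}{dist}

\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\begin{document}

\title{Weak almost periodicity of positive mean ergodic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

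\begin{abstract}
Gerlach and Gl\"uck proved that a countably order complete Banach lattice is a KB-space if all its positive, power-bounded and mean ergodic operators are weakly almost periodic. We show that the converse is false and that the completeness assumption cannot be omitted, and we find a sharp substitute for their theorem on separable lattices. We also extend the known positive result for $L^1$ to a class of KB-spaces which contains all Orlicz spaces with order continuous norm. Finally, we decide the problem completely for Lorentz spaces $\Lambda_\psi(0,1)$, for the spaces $\ell^p(E)$ with $1<p<\infty$ and for separable $C(K)$-spaces.
\end{abstract}
\maketitle

\section{Introduction and Preliminaries}

Let $T$ be a power-bounded operator on a Banach space and put $A_N\coloneqq\frac1N\sum_{n=0}^{N-1}T^n$. One calls $T$ \emph{mean ergodic} if $(A_N)$ converges strongly, and \emph{weakly almost periodic} if all orbits of $T$ are relatively weakly compact. The second property implies the first \cite[Thm 8.20]{efhn}. The reverse implication can fail for invertible isometries \cite[Prop 2.7]{al} and for positive contractions on $C(K)$-spaces \cite{sine}. We say that a Banach lattice has \emph{property} (W) if every positive, power-bounded and mean ergodic operator on it is weakly almost periodic.

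Reflexive lattices trivially have (W). So do $L^1$-spaces: this is due to Komorn\'ik \cite[Prop 1.4]{komornik} and to Kornfeld and Lin \cite[Thm 1.2]{kl} for contractions, and the general case is \cite[Thm 3.1.11]{emelyanov}. The problem of describing the lattices with (W) is raised in \cite[p.~131]{emelyanov}. The strongest necessary condition known to us is the following.

\begin{thm*}[Gerlach and Gl\"uck {\cite[Thm 3.3]{gg}}]
A countably order complete Banach lattice with property \textup{(W)} is a KB-space.
\end{thm*}

Since reflexive lattices and $L^1$-spaces are KB-spaces, one might hope that (W) characterises KB-spaces. We show that both implications of this statement are false, and we prove several results that take its place.

In Section~\ref{sec:kb} we construct counterexamples on KB-spaces such as $\ell^1(\ell^2)$ and $\ell^2(\ell^1)$. This answers the question in \cite[Rem 3.5]{gg}; compare \cite[Open Problem 3.1.19]{emelyanov}. In fact, for an arbitrary Banach lattice $E$ and $1<p<\infty$, the space $\ell^p(E)$ has (W) only if $E$ is reflexive (Theorem~\ref{thm:lp}).

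In Section~\ref{sec:positive} we give a condition on $E^{**}/E$ that is sufficient for (W) and covers both classes mentioned above (Theorem~\ref{thm:positive}). It follows that the converse of the theorem of Gerlach and Gl\"uck does hold for Orlicz spaces. We also determine which Lorentz spaces have (W) (Theorem~\ref{thm:lorentz}). We do not obtain an intrinsic description of all KB-spaces with (W). Section~\ref{sec:sum} shows that no description in terms of $E^{**}/E$ exists, because adding a copy of $\ell^2$ can destroy the property.

In Section~\ref{sec:c} we drop order completeness. The space $c$ of convergent sequences has (W), although it is not a KB-space. On the other hand, in a separable Banach lattice with (W) which is not a KB-space, the order continuous part has codimension one (Theorem~\ref{thm:separable}). We also answer the question on positive contractions on $c_0$ from \cite[Rem 2.7]{gg}.

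All spaces are real. For a power-bounded operator $T$ we write $M\coloneqq\sup_{n\ge0}\norm{T^n}$, and $P$ denotes the strong limit of $(A_N)$ if it exists. A Banach lattice $E$ is a \emph{KB-space} if all bounded increasing sequences in $E_+$ converge or, equivalently, if $E$ is a band in $E^{**}$. The norm is then order continuous, so order intervals are weakly compact; see \cite[Sec 2.4]{mn}.

We call a Banach lattice $F$ a \emph{positive retract} of $E$ if there are positive operators $J\colon F\to E$ and $R\colon E\to F$ with $RJ=\id$. As in \cite{gg}, we use that \emph{property \textup{(W)} passes to positive retracts}. Indeed, for an operator $T$ on $F$ and $n\ge1$ we have $(JTR)^n=JT^nR$ and $T^n=R(JTR)^nJ$.

\section{Two counterexamples on KB-spaces}\label{sec:kb}

Our first operator is an unweighted shift. Let $\norm{\cdot}_F$ be a permutation invariant lattice norm on the finitely supported sequences, and assume that $\rho(N)\coloneqq\norm{e_1+\dots+e_N}_F$ satisfies $\rho(1)=1$ and $\rho(N)/N\to0$. The $\ell^2$-norm is an example. For $k\in\N_0$ put $I_k\coloneqq\{2^k,\dots,2^{k+1}-1\}$, and let $G_F$ be the space of all $a\in\R^\N$ with
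\[
\norm{a}\coloneqq\sum_{k=0}^\infty\norm{\one_{I_k}a}_F<\infty .
\]
As an $\ell^1$-sum of finite dimensional Banach lattices, $G_F$ is a KB-space.

\begin{example}\label{exa:shift}
The right shift $S$ on $G_F$ is positive, satisfies $\norm{S^n}\le2$ for all $n$ and is mean ergodic, but it is not weakly almost periodic.
\end{example}
\begin{proof}
The set $I_k+n$ consists of $2^k$ consecutive integers that are at least $2^k$, so it meets at most two of the blocks $I_l$. Hence $\norm{S^na}\le2\norm{a}$ if $a$ is supported in $I_k$. Summing over $k$ gives $\norm{S^n}\le2$. Next,
\[
\norm{A_Ne_1}\le\frac1N\sum_{2^k\le N}\rho(2^k)\to0 .
\]
The orbit of $e_1$ spans a dense subspace, so $A_N\to0$ strongly. This orbit contains the sequence $(e_{2^k})$, which is equivalent to the unit vector basis of $\ell^1$ and thus has no weakly convergent subsequence.
\end{proof}

The second example is a vector-valued version of Foguel's operator \cite{foguel}, whose mechanism also underlies the ladder graphs in \cite[Sec 2]{gg}. Let $X$ be a Banach lattice of sequences in which the unit vectors $(g_j)_{j\in\N}$ form a normalised basis. For a Banach lattice $Y$, let $X(Y)$ be the lattice of all sequences $(f_j)$ in $Y$ with $(\norm{f_j})\in X$. We write $g_j\otimes v$ for the sequence whose only entry is $v$, in position $j$.

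\begin{example}\label{exa:foguel}
Let $1<p<\infty$. Assume that $\norm{\cdot}_X\le\norm{\cdot}_p$, that the left shift is contractive on $X$ and that $Y$ is not reflexive. Then $X(Y)\oplus\ell^p$ does not have (W).
\end{example}
\begin{proof}
Choose a sequence $(v_k)_{k\ge0}$ in the positive part of the unit ball of $Y$ that has no weakly convergent subsequence. Let $L$ be the left shift on $X(Y)$ and $S$ the right shift on $\ell^p=\ell^p(\N_0)$. Define a positive contraction $B\colon\ell^p\to X(Y)$ by $Be_{2^k}\coloneqq g_{2^k}\otimes v_k$ for $k\in\N_0$ and $Be_i\coloneqq0$ for all other $i$. Put
\[
T\coloneqq\begin{pmatrix}L&B\\0&S\end{pmatrix},\quad\text{so that}\quad
T^n=\begin{pmatrix}L^n&B_n\\0&S^n\end{pmatrix},\quad B_n=\sum_{r=0}^{n-1}L^{n-1-r}BS^r .
\]
It follows that
\begin{equation}\label{eq:Bn}
B_ne_i=g_{2^{k+1}+1-n-i}\otimes v_k\qquad\text{if }i\le2^k<n+i\le2^{k+1}.
\end{equation}
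At most one $k$ satisfies this condition, and $B_ne_i=0$ if there is none.

Fix $n$ and $j$. If the index $2^{k+1}+1-n-i$ in \eqref{eq:Bn} equals $j$, then $2^k\le n+j-1\le2^{k+1}$. This leaves at most two values of $k$, and hence at most two values of $i$. Therefore $\norm{B_n}\le2$, and $T$ is power-bounded.

By \eqref{eq:Bn}, the vectors $B_ne_0$ with $2^k<n\le2^{k+1}$ occupy distinct positions. Any sum of them thus has norm at most $2^{k/p}$, and so $\norm{\sum_{n<N}T^ne_0}=O(N^{1/p})$. The closed $T$-invariant subspace $\{z:A_Nz\to0\}$ therefore contains $e_0$. It contains $X(Y)$ as well, since $L^n\to0$ strongly. Hence it contains each $e_n=T^ne_0-B_ne_0$, and $T$ is mean ergodic. Finally, $B_{2^{k+1}}e_0=g_1\otimes v_k$, so the orbit of $e_0$ is not relatively weakly compact.
\end{proof}

\begin{thm}\label{thm:lp}
Let $E$ be any Banach lattice and $1<p<\infty$. Then $\ell^p(E)$ has property \textup{(W)} if and only if $E$ is reflexive.
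\end{thm}
\begin{proof}
If $E$ is reflexive, then so is $\ell^p(E)$. Otherwise $E\neq\{0\}$, so $\R$ is a positive retract of $E$. Hence $\ell^p(E)\oplus\ell^p$ is a positive retract of $\ell^p(E)\oplus\ell^p(E)\cong\ell^p(E)$, and Example~\ref{exa:foguel} applies.
\end{proof}

\begin{rem}
For $1\le p,q<\infty$ the KB-space $\ell^p(\ell^q)$ has (W) if and only if it is reflexive or $p=q=1$. Indeed, the case $q=1<p$ is covered by Theorem~\ref{thm:lp}, and for $p=1<q$ the space $G_{\ell^q}$ is a band in $\ell^1(\ell^q)$.
\end{rem}

\section{A weak compactness theorem}\label{sec:positive}

For a Banach space $E$ put $\widehat E\coloneqq E^{**}/E$. Each operator $T$ on $E$ induces, via $T^{**}$, an operator $\widehat T$ on $\widehat E$, which vanishes if and only if $T$ is weakly compact; see \cite{gst} for this standard construction. If $E$ is a KB-space, then $\widehat E$ is a Banach lattice, isometric to the disjoint complement $E^\perp$ of $E$ in $E^{**}$. We call a sequence $(y_j)_{j\ge0}$ \emph{uniformly Ces\`aro null} if
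\[
\lim_{N\to\infty}\,\sup_{m\ge0}\,\norm[\Big]{\frac1N\sum_{j=m}^{m+N-1}y_j}=0 .
\]

\begin{thm}\label{thm:positive}
Let $E$ be a KB-space such that $\inf_j\norm{y_j}=0$ for every uniformly Ces\`aro null sequence $(y_j)$ in $\widehat E_+$. Then $E$ has property \textup{(W)}. In particular, this is the case if $\widehat E$ is lattice isomorphic to an AL-space.
\end{thm}

The idea is to follow an orbit backwards from a weak$^*$ cluster point that does not belong to $E$. Let $\cW(T)$ be the subspace of all vectors whose orbit under $T$ is relatively weakly compact.

\begin{lem}\label{lem:key}
Let $T$ be a power-bounded operator on a Banach space $E$ and let $x\in E\setminus\cW(T)$. There is a free ultrafilter $\cU$ on $\N$ such that the classes $y_j\in\widehat E$ of the weak$^*$ limits $\lim_{n\to\cU}T^{n-j}x$, $j\in\N_0$, have the following properties.
\begin{enumerate}[\upshape(a)]
\item The sequence $(y_j)$ is bounded, $\widehat Ty_{j+1}=y_j$ for all $j$, and $\inf_j\norm{y_j}>0$.
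\item For all $m\in\N_0$ and $c_0,\dots,c_m\in\R$ we have
\[
\norm[\Big]{\sum_{i=0}^mc_iy_{m-i}}\le M\dist\Bigl(\sum_{i=0}^mc_iT^ix,\ \cW(T)\Bigr).
\]
\item If $T$ is mean ergodic, then $(y_j)$ is uniformly Ces\`aro null.
\end{enumerate}
Moreover, $\inf_i\dist(T^ix,\cW(T))>0$. In particular, $\cW(T)$ is closed.
\end{lem}
\begin{proof}
The weak$^*$ closure of the orbit of $x$ contains a point of $E^{**}\setminus E$, so we can choose $\cU$ with $y_0\ne0$. Weak$^*$ continuity of $T^{**}$ gives $\widehat Ty_{j+1}=y_j$. Hence $\norm{y_0}\le M\norm{y_j}$, and (a) follows.

Put $z\coloneqq\sum_ic_iT^ix$ and let $w\in\cW(T)$. The weak$^*$ limit of $T^{n-m}w$ along $\cU$ lies in $E$. So $\sum_ic_iy_{m-i}$ is the class of the weak$^*$ limit of $T^{n-m}(z-w)$, whose norm is at most $M\norm{z-w}$. This proves (b).

Since $Px\in\cW(T)$, it follows from (b) that the average of any $N$ consecutive $y_j$ has norm at most $M\norm{A_Nx-Px}$. This is (c). Finally, (b) yields $\norm{y_0}\le M\dist(T^ix,\cW(T))$ for all $i\in\N_0$.
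\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
Suppose that a positive, power-bounded and mean ergodic operator $T$ is not weakly almost periodic. Then there is $x\in E_+\setminus\cW(T)$. The vectors $y_j$ from Lemma~\ref{lem:key} are positive, so (a) and (c) contradict the assumption. For the last assertion, note that in an AL-space an average of positive vectors $y_j$ has norm at least $\inf_j\norm{y_j}$.
\end{proof}

The theorem applies to reflexive lattices, to $L^1$-spaces and to their direct sums. It also applies to $L\log L$, $L^1+L^2$ and $L^1\cap L^2$, as we show next. A \emph{Young function} is a convex, left continuous function $\Phi\colon[0,\infty)\to[0,\infty]$ with $\Phi(0)=0$ which is neither identically $0$ nor identically $\infty$ on $(0,\infty)$.

\begin{cor}\label{cor:orlicz}
Let $E=L^\Phi(\mu)$ for a Young function $\Phi$ and a $\sigma$-finite measure $\mu$. Then $E$ has property \textup{(W)} if and only if it is a KB-space.
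\end{cor}
\begin{proof}
Necessity follows from the theorem of Gerlach and Gl\"uck. Now let $E$ be a KB-space, equipped with the Orlicz norm, and let $\Psi$ be the complementary Young function. By order continuity, $E^*=L^\Psi(\mu)$ with unit ball $\{g:\int\Psi(\abs g)\,d\mu\le1\}$ \cite[Secs 1.4 and 4.8]{bs}. It suffices to show that the norm is additive on the positive cone of $E^\perp$. This is essentially And\^o's theorem on singular functionals \cite{ando}; we include the argument.

Fix a function $u\in E$ which is strictly positive almost everywhere. Let $0\le\xi\in E^\perp$ and let $g\ge0$ satisfy $\int\Psi(g)\,d\mu\le1$. As $\xi\wedge u=0$, the Riesz--Kantorovich formula yields $h_n\in[0,g]$ with $\xi(g-h_n)+\int uh_n\,d\mu\to0$. Along a subsequence, $h_n\to0$ almost everywhere, and then $\int\Psi(h_n)\,d\mu\to0$ by dominated convergence. Moreover, $\xi(h_n)\to\xi(g)$.

Given $0\le\xi_1,\xi_2\in E^\perp$ and $\eps>0$, we thus find $k_1,k_2\ge0$ with $\int\Psi(k_i)\,d\mu\le\frac12$ and $\xi_i(k_i)\ge\norm{\xi_i}-\eps$. The function $k_1\vee k_2$ belongs to the unit ball of $E^*$. Hence $\norm{\xi_1+\xi_2}\ge\norm{\xi_1}+\norm{\xi_2}-2\eps$.
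\end{proof}

Among Lorentz spaces both kinds of behaviour occur. Let $\psi\colon[0,\infty)\to[0,\infty)$ be concave, continuous and constant on $[1,\infty)$, with $\psi(0)=0<\psi(1)$. For a measurable function $f$ on $(0,1)$, let $d_f(s)$ be the measure of $\{\abs f>s\}$ and let $f^*$ be the decreasing rearrangement of $\abs f$. The Lorentz space $\Lambda_\psi$ is the KB-space defined by the norm
\[
\norm f\coloneqq\int_0^1f^*(t)\psi'(t)\,dt=\int_0^\infty\psi(d_f(s))\,ds .
\]

\begin{thm}\label{thm:lorentz}
The space $\Lambda_\psi$ fails to have property \textup{(W)} if and only if there is a null sequence $(t_k)$ in $(0,1]$ such that
\begin{equation}\label{eq:lorentz}
\lim_{N\to\infty}\,\limsup_{k\to\infty}\,\frac{\psi(Nt_k)}{N\psi(t_k)}=0 .
\end{equation}
\end{thm}
\begin{proof}
Assume \eqref{eq:lorentz}. After passing to a subsequence, $\rho(N)\coloneqq\lim_k\psi(Nt_k)/\psi(t_k)$ exists for all $N\in\N_0$. The function $\rho$ is increasing and concave, $\rho(1)=1$ and $\rho(N)/N\to0$. Thus
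\[
\norm a_F\coloneqq\int_0^\infty\rho\bigl(\#\{i:\abs{a_i}>s\}\bigr)\,ds
\]
is a norm as in Example~\ref{exa:shift}. Choose a further subsequence $(t_k)_{k\ge0}$ which decreases so quickly that the numbers $s_k\coloneqq\sum_{l\ge k}2^lt_l$ satisfy $s_0\le1$ and
\[
\psi(s_{k+1})\le\tfrac12\psi(t_k),\qquad
\tfrac12\rho(N)\le\frac{\psi(Nt_k)}{\psi(t_k)}\le2\rho(N)\quad(1\le N\le2^k).
\]
Divide $(s_{k+1},s_k)$ into $2^k$ intervals $D_n$, $n\in I_k$, of length $t_k$. For $a\in\R^\N$ put
\[
f_k\coloneqq\frac1{\psi(t_k)}\sum_{n\in I_k}a_n\one_{D_n},\qquad Ja\coloneqq\sum_{k=0}^\infty f_k .
\]
Then $\frac12\norm{\one_{I_k}a}_F\le\norm{f_k}\le2\norm{\one_{I_k}a}_F$. To estimate $\norm{Ja}$ from below, we may rearrange each $\abs{f_k}$ so that it decreases on $(s_{k+1},s_k)$. Since $d_{f_k}(s)$ is either $0$ or at least $t_k$, the Hardy--Littlewood inequality gives
\[
\norm{Ja}\ge\int_0^1\abs{Ja}\psi'\,dt=\sum_k\int_0^\infty\bigl(\psi(s_{k+1}+d_{f_k}(s))-\psi(s_{k+1})\bigr)\,ds\ge\frac12\sum_k\norm{f_k}.
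\]
So $J$ is a lattice isomorphism from $G_F$ onto the space of functions in $\Lambda_\psi$ that are constant on each $D_n$ and vanish elsewhere. Averaging over the $D_n$ is a positive contractive projection onto this space \cite[Sec 2.4]{bs}. Hence $G_F$ is a positive retract of $\Lambda_\psi$, and (W) fails.

For the converse we first note that $N$ positive functions $f_j\in\Lambda_\psi$ always satisfy
\begin{equation}\label{eq:dilation}
\norm[\Big]{\sum_jf_j}\ge\sum_j\int_0^\infty\frac{\psi(Nd_{f_j}(s))}{N}\,ds .
\end{equation}
Indeed, let $\tau\le1$ and choose for each $j$ a set of measure $\tau/N$ on which the integral of $f_j$ is maximal. Integrating over the union of these sets, we obtain
\[
\int_0^\tau\Bigl(\sum_jf_j\Bigr)^*(t)\,dt\ge\int_0^\tau\frac1N\sum_jf_j^*(t/N)\,dt .
\]
As $\psi'$ decreases, Hardy's lemma \cite[Sec 2.3]{bs} allows us to insert the weight $\psi'$ on both sides. For $\tau=1$ this gives \eqref{eq:dilation}.

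Now let $T$ be positive, power-bounded and mean ergodic, and let $0\le x\notin\cW(T)$. Take $\cU$ and $(y_j)$ from Lemma~\ref{lem:key} and put $\delta\coloneqq\inf_j\norm{y_j}$. Choose $N_1<N_2<\dots$ with $M\norm{A_{N_i}x-Px}\le4^{-i}\delta/4$. Fix $r\in\N$ and let $H\coloneqq N_1\cdots N_r$. For $\lambda>0$ and $n\ge H$ consider
\[
f_j\coloneqq(T^{n-j}x-\lambda\one)^+\quad(0\le j<H),\qquad D\coloneqq\bigcup_{j<H}\{f_j>0\}.
\]
The orbit of $x$ is bounded in $L^1$, so the measure of $D$ tends to $0$ as $\lambda\to\infty$, uniformly in $n$. Fix $\lambda$ such that, for all $n\ge H$, this measure is at most $1/r$ and $\norm{\one_DPx}\le4^{-r}\delta/4$. Since $[0,\lambda\one]$ is weakly compact, we have $\lim_{n\to\cU}\norm{f_j}\ge\norm{y_j}$. We can therefore fix $n$ such that $\norm{f_j}\ge\delta/2$ for all $j<H$.

Let $i\le r$ and let $I$ consist of $N_i$ consecutive integers in $[0,H)$. Then
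\[
\norm[\Big]{\frac1{N_i}\sum_{j\in I}f_j}\le\norm[\Big]{\frac{\one_D}{N_i}\sum_{j\in I}T^{n-j}x}\le M\norm{A_{N_i}x-Px}+\norm{\one_DPx}\le4^{-i}\frac\delta2 .
\]
We partition $[0,H)$ into such sets $I$ and apply \eqref{eq:dilation} to each of them. This yields
\[
\sum_{j<H}\int_0^\infty\frac{\psi(N_id_{f_j}(s))}{N_i}\,ds\le4^{-i}\frac{H\delta}2\le4^{-i}\sum_{j<H}\int_0^\infty\psi(d_{f_j}(s))\,ds .
\]
Multiply by $2^i$ and sum over $i\le r$. As $\sum_{i\le r}2^{-i}<1$, some value $t_r\coloneqq d_{f_j}(s)$ satisfies
\[
\sum_{i=1}^r2^i\,\frac{\psi(N_it_r)}{N_i}<\psi(t_r).
\]
Necessarily $0<t_r\le1/r$. Since $\psi(Nt)/N$ decreases in $N$, the sequence $(t_r)$ satisfies \eqref{eq:lorentz}.
\end{proof}

\begin{rem}
In particular, $L^{p,1}(0,1)$ does not have (W) for $1<p<\infty$. More generally, if $\psi$ is regularly varying at $0$ with index $\alpha\in[0,1]$, then $\Lambda_\psi$ has (W) if and only if $\alpha=1$.
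\end{rem}

\section{A counterexample on a direct sum}\label{sec:sum}

It is natural to ask whether the condition in Theorem~\ref{thm:positive} is also necessary. The next example shows that it is not. Since $E$ and $E\oplus\ell^2$ have the same quotient $\widehat E$, no other condition on $\widehat E$ can characterise (W) either.

We use Tsirelson's space $\cT$, with the norm of Figiel and Johnson, and the following facts from \cite[Chs I and V]{cs}. The space $\cT$ is reflexive, its unit vectors form a normalised $1$-unconditional basis, and the left shift is contractive. By the theorem of Casazza and Odell on the modified Tsirelson space, there is $\kappa>0$ such that
\begin{equation}\label{eq:co}
\norm{a_1+\dots+a_n}_\cT\ge\kappa\bigl(\norm{a_1}_\cT+\dots+\norm{a_n}_\cT\bigr)
\end{equation}
whenever $a_1,\dots,a_n$ are pairwise disjoint and supported in $[n,\infty)$. Let $X$ be the $2$-convexification of $\cT$, so that $\norm a_X=\norm{a^2}_\cT^{1/2}$. This lattice is reflexive and satisfies the assumptions of Example~\ref{exa:foguel} with $p=2$.

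\begin{example}\label{exa:tsirelson}
The KB-space $E\coloneqq X(\ell^1)$ has property (W), but $E\oplus\ell^2$ does not.
\end{example}
\begin{proof}
The second assertion follows from Example~\ref{exa:foguel}. For the first one we begin with an estimate in $X$. Let $r\in\N$ and $K\coloneqq(r+1)^r$. If $w_1,\dots,w_r\in X_+$ vanish on $\{1,\dots,K\}$, then
\begin{equation}\label{eq:lower}
\sum_{i=1}^r\norm{w_i}_X^2\le\frac2\kappa\norm[\Big]{\sum_{i=1}^rw_i}_X^2 .
\end{equation}
To see this, put $b_i\coloneqq w_i^2$ and $b\coloneqq\sum_ib_i\le(\sum_iw_i)^2$. Partition the support of $b$ into at most $K$ sets $D_\theta$ according to the value $\theta$ of the vector $(\lfloor rb_i/b\rfloor)_{i\le r}$. On $D_\theta$ we have $b_i\le\frac{\theta_i+1}rb$, and $\sum_i\frac{\theta_i+1}r\le2$. Hence, by \eqref{eq:co},
\[
\sum_i\norm{b_i}_\cT\le\sum_\theta\sum_i\norm{\one_{D_\theta}b_i}_\cT\le2\sum_\theta\norm{\one_{D_\theta}b}_\cT\le\frac2\kappa\norm b_\cT .
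\]

Reflexivity of $X$ gives $E^{**}=X((\ell^1)^{**})$. So $E$ is a band in $E^{**}$, and $\widehat E=X(Z)$ for the AL-space $Z\coloneqq(\ell^1)^{**}/\ell^1$. For $y$ in $E$ or in $\widehat E$, let $\nu(y)\in X_+$ be the sequence of the norms of its entries. The map $\nu$ preserves norms and is additive on positive vectors.

Suppose that $T$ is positive, power-bounded and mean ergodic on $E$ and that $0\le x\notin\cW(T)$. Take $(y_j)$ from Lemma~\ref{lem:key}, and put $u_j\coloneqq\nu(y_j)$ and $\delta\coloneqq\inf_j\norm{u_j}_X>0$. Every vector in the ideal generated by $Px$ has an order bounded orbit. The closure of this ideal, which is the band generated by $Px$, is therefore contained in $\cW(T)$. Let $\pi$ be the projection onto the complementary band and put $z_n\coloneqq\nu(\pi T^nx)$. Lemma~\ref{lem:key}(b) yields
\begin{equation}\label{eq:domination}
\norm[\Big]{\sum_{i<r}c_iu_{m-i}}_X\le M\norm[\Big]{\sum_{i<r}c_iz_i}_X\qquad(m\ge r,\ c_0,\dots,c_{r-1}\ge0).
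\end{equation}
The positive sequence $(u_j)$ is uniformly Ces\`aro null. So we can choose $m$ such that the first $K$ coordinates of $u_m,\dots,u_{m-r+1}$ are as small as we please. We delete these coordinates and combine \eqref{eq:lower} with \eqref{eq:domination}. With $\gamma\coloneqq\delta\sqrt{\kappa/2}/M$ we obtain
\[
\norm[\Big]{\sum_ic_iz_i}_X\ge\gamma\norm c_2\qquad\text{for all finitely supported }c\ge0 .
\]

On the other hand, the bounded positive sequence $(z_n)$ has the averages $\nu(\pi A_Nx)$, which tend to $0$. Hence a subsequence converges to $0$ coordinatewise. A gliding hump argument gives indices $n_1<n_2<\dots$ and disjoint vectors $a_k\in X_+$ with $\sum_k\norm{z_{n_k}-a_k}_X\le\gamma/2$. It follows that $\norm{\sum_kc_ka_k}_X\ge\frac\gamma2\norm c_2$ for $c\ge0$. But then the bounded disjoint sequence $(a_k^2)$ in $\cT$ is equivalent to the unit vector basis of $\ell^1$. This contradicts the reflexivity of $\cT$.
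\end{proof}

\section{Lattices without order completeness}\label{sec:c}

We now show that countable order completeness is essential in the theorem of Gerlach and Gl\"uck. We need the following consequence of the basic limit theorem for Markov chains \cite[Part I, \S6]{chung}. Let $(q(u,v))$ be a stochastic matrix on a countable set and let $s$ be a state. Then either $q^n(u,s)\to0$ for all $u$, or $s$ has finite mean return time $m_s$ and
\begin{equation}\label{eq:markov}
q^n(u,s)\le m_s\lim_{N\to\infty}\frac1N\sum_{k<N}q^k(u,s)\qquad\text{for all $u$ and $n$}.
\end{equation}
In the second case, the right-hand side is the probability of ever visiting $s$ from $u$.

\begin{example}\label{exa:c}
The Banach lattice $c$ has property (W), but $c\oplus c$ does not.
\end{example}
\begin{proof}
We identify $c$ with $C(K)$ for $K\coloneqq\N\cup\{\infty\}$. Let $T$ be positive, power-bounded and mean ergodic, and write $(Tf)(u)=\sum_{v\in K}p(u,v)f(v)$ with $p\ge0$.

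First assume that $p(\infty,\infty)<\theta<1$ for some $\theta$. There is a neighbourhood $V$ of $\infty$ with $(T\one_V)(\infty)<\theta$, and thus a neighbourhood $U$ of $\infty$ on which $T\one_V\le\theta$. The operator $f\mapsto\one_UT(\one_Vf)$ has norm at most $\theta$ and differs from $T$ by an operator of finite rank. So $\norm{\widehat T}\le\theta$. No sequence as in Lemma~\ref{lem:key}(a) can then exist, and $T$ is weakly almost periodic.

Now assume that $p(\infty,\infty)\ge1$ and put $h\coloneqq P\one$. Then $h(\infty)\ge1$, so $Z\coloneqq\{h=0\}$ is a finite subset of $\N$. From $Th=h$ we infer that $p(u,v)=0$ for $u\in Z$ and $v\notin Z$, and that
\[
q(u,v)\coloneqq\frac{p(u,v)h(v)}{h(u)}
\]
is a stochastic matrix on $K\setminus Z$ for which $\infty$ is absorbing. Let $s\in\N\setminus Z$. The function $T^ne_s$ vanishes on $Z\cup\{\infty\}$, and $(T^ne_s)(u)=h(u)q^n(u,s)/h(s)$ for $u\notin Z$. By \eqref{eq:markov}, either $T^ne_s\to0$ pointwise, and hence weakly, or $0\le T^ne_s\le m_sPe_s\in c_0$ for all $n$. Order intervals in $c_0$ are compact, so $e_s\in\cW(T)$ in both cases.

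The fixed vector $h$ and these vectors $e_s$ span a dense subspace of $\{f\in c:f|_Z=0\}$. The latter space is thus contained in $\cW(T)$. The non-negative numbers $\sum_{u\in Z}(T^n\one)(u)$ have averages tending to $\sum_{u\in Z}h(u)=0$, so their infimum is $0$. Consequently, $\inf_n\dist(T^nf,\cW(T))=0$ for each $f\in c$, and Lemma~\ref{lem:key} shows that $\cW(T)=c$.

For the second assertion we observe that the operator from \cite[Exa 3.1]{gg} acts on $c\oplus c$. Define $a\in c$ by $a(m)\coloneqq1-1/m$, and define $T$ by $T(f,f)\coloneqq(f,f)$ and $T(f,-f)\coloneqq(-af,af)$. As $0\le a\le1$, this is a positive contraction. It is mean ergodic because $\abs{\sum_{n<N}(-a)^n}\le1$. However, the first component of $T^{2n}(\one,-\one)$ converges pointwise on $K$ to the discontinuous function $\one_{\{\infty\}}$.
\end{proof}

\begin{rem}
Every positive and mean ergodic \emph{contraction} $T$ on $c_0$ with its usual norm is weakly almost periodic. This answers the question in \cite[Rem 2.7]{gg}. Indeed, the matrix of $T$ becomes stochastic after adding an absorbing state. By \eqref{eq:markov}, the orbit of each $e_s$ is weakly null or contained in $[0,m_sPe_s]$, and $\cW(T)$ is closed.
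\end{rem}

Example~\ref{exa:c} exhibits the largest possible failure of order continuity in the separable case. Let $E^a$ denote the \emph{order continuous part} of a Banach lattice $E$, that is, the set of all $u$ such that each disjoint sequence in $[0,\abs u]$ tends to $0$. It is a closed ideal, and $E^a=E$ if and only if the norm is order continuous \cite[Sec 2.4]{mn}.

\begin{thm}\label{thm:separable}
Let $E$ be a separable Banach lattice.
\begin{enumerate}[\upshape(a)]
\item If $E$ has property \textup{(W)}, then $E$ is a KB-space or $\dim E/E^a=1$.
\item If $E\oplus E$ has property \textup{(W)}, then $E$ is a KB-space.
\end{enumerate}
\end{thm}

The following lemma plays the role that the complemented copy of $\ell^\infty$ has in \cite[Lem 3.4]{gg}.

\begin{lem}\label{lem:retract}
Let $E$ be a separable Banach lattice and $u\in E_+\setminus E^a$. There are positive operators $J\colon c\to E$ and $R\colon E\to c$ such that $RJ=\id$, $J\one=u$ and $R$ vanishes on $\{u\}^\perp$.
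\end{lem}
\begin{proof}
Choose $\delta>0$ and a disjoint sequence $(u_n)$ in $[0,u]$ with $\norm{u_n}\ge2\delta$. Put $\eta\coloneqq\delta/\norm u$ and
\[
z_n\coloneqq(u_n-\eta u)^+,\qquad v_n\coloneqq(\eta^{-1}u_n)\wedge u .
\]
Then $\norm{z_n}\ge\delta$, and $(v_n)$ is a disjoint sequence in $[0,u]$. Moreover, $z_n$ is disjoint from $u-v_n$ and from $v_m$ for $m\ne n$.

Take $\psi_n\in E^*_+$ with $\norm{\psi_n}\le1$ and $\psi_n(z_n)\ge\delta$. Replacing $\psi_n$ by the functional given on $E_+$ by $f\mapsto\sup_k\psi_n(f\wedge kz_n)$, we may assume that $\psi_n$ vanishes on $\{z_n\}^\perp$. Since $\psi_n(u)\ge\delta$, the functionals $\phi_n\coloneqq\psi_n/\psi_n(u)$ are uniformly bounded. They satisfy $\phi_n(v_n)=\phi_n(u)=1$ and $\phi_n(v_m)=0$ for $m\ne n$. By separability, we may pass to a subsequence and assume that $(\phi_n)$ is weak$^*$ convergent. Define $Rf\coloneqq(\phi_n(f))_{n\in\N}$ and
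\[
Ja\coloneqq a_\infty u+\sum_{n=1}^\infty(a_n-a_\infty)v_n=\lim_{N\to\infty}\Bigl(a_\infty\Bigl(u-\sum_{n\le N}v_n\Bigr)+\sum_{n\le N}a_nv_n\Bigr),
\]
where $a_\infty\coloneqq\lim_na_n$. The series converges because the $v_n$ are disjoint and bounded by $u$. The second expression shows that $J$ is positive. The remaining assertions follow from the properties of the $\phi_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:separable}]
(a) If $E^a=E$, then $E$ is order complete and the theorem of Gerlach and Gl\"uck applies. Suppose that $\dim E/E^a\ge2$. Then the Banach lattice $E/E^a$ is not totally ordered, so there is $w\in E$ with $w^+,w^-\notin E^a$. Apply Lemma~\ref{lem:retract} to $w^+$ and $w^-$. The resulting operators satisfy $R_+J_-=R_-J_+=0$. Hence $c\oplus c$ is a positive retract of $E$, which contradicts Example~\ref{exa:c}.

(b) The codimension of $(E\oplus E)^a=E^a\oplus E^a$ cannot be $1$. So $E\oplus E$ is a KB-space by (a), and so is $E$.
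\end{proof}

\begin{cor}
Let $K$ be a compact metric space. Then $C(K)$ has property \textup{(W)} if and only if $K$ has at most one accumulation point.
\end{cor}
\begin{proof}
If $K$ has at most one accumulation point, then $C(K)$ is finite dimensional or lattice isomorphic to $c$. Every function in $C(K)^a$ vanishes at all accumulation points. So if there are two of them, then $\dim C(K)/C(K)^a\ge2$.
\end{proof}

We finish by showing that separability is needed in Theorem~\ref{thm:separable}(a).

\begin{example}
There is an infinite dimensional Banach lattice $E$ with property (W) and $E^a=\{0\}$.
\end{example}
\begin{proof}
Plebanek \cite{plebanek}, building on work of Koszmider \cite{koszmider}, constructed an infinite connected compact Hausdorff space $K$ such that every operator on $E\coloneqq C(K)$ has the form $g\id+S$ with $g\in C(K)$ and $S$ weakly compact. Since $K$ has no isolated points, each non-empty open set carries a disjoint sequence of positive functions of norm $1$. In particular, $E^a=\{0\}$. Weakly compact operators on $C(K)$ map such sequences to norm null sequences \cite[Sec VI.2]{du}.

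Let $T=g\id+S$ be positive, power-bounded and mean ergodic. Each $T^n-g^n\id$ is weakly compact. Let $\eta>0$. Testing $T$ on a disjoint sequence as above shows that $\{g<-\eta\}$ is empty. Testing all $T^n$ in the same way shows that $\{g>1+\eta\}$ is empty. Hence $0\le g\le1$, and
\[
\norm{\widehat T^n(\widehat T-\id)}\le\norm{g^n(1-g)}_\infty\to0 .
\]
If $T$ were not weakly almost periodic, the bounded sequence from Lemma~\ref{lem:key} would satisfy $y_j-y_{j+1}=\widehat T^n(\widehat T-\id)y_{j+n+1}$ for all $n$. It would thus be constant, which contradicts parts (a) and (c) of that lemma.
\end{proof}

\begin{rem}
It remains open to characterise property (W) intrinsically among all Banach lattices. By Examples~\ref{exa:tsirelson} and~\ref{exa:c}, a characterising condition cannot be stable under finite direct sums, not even within the class of KB-spaces.
\end{rem}

\end{document}
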